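\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^\N}
\newcommand{\PN}{P(\N)}
\newcommand{\roth}{[\N]^\infty}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BL}{\B_\Lambda}
\newcommand{\BO}{\B_\Omega}
\newcommand{\BT}{\B_\Tau}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\CL}{C_\Lambda}
\newcommand{\CO}{C_\Omega}
\newcommand{\CT}{C_\Tau}
\newcommand{\CG}{C_\Gamma}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\covM}{\mathsf{cov}(\mathcal{M})}
\newcommand{\addM}{\mathsf{add}(\mathcal{M})}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
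\newcommand{\x}{\times}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\title{Splittability and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\omega$-cover, $\tau$-cover, splitting, ultrafilter, Luzin set, Baire category}
\subjclass{03E05, 54D20, 54D80}

\begin{document}

\begin{abstract}
Tsaban classified the properties $\Split(\fU,\fV)$ for large covers,
$\omega$-covers, $\tau$-covers, and $\gamma$-covers of sets of reals, leaving three
implications open. In the first part of this paper we give a short proof of this
classification, for open, Borel, and clopen covers. It uses four examples, which
exist together in the Cohen model, and its tools are the theorems of Baire and of
Kuratowski and Ulam. The same argument gives Tsaban's two Luzin sets with a
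nonsplittable union, from a weaker hypothesis. In the second part we prove one of the
three open implications.
\end{abstract}

\maketitle

\section{Introduction and basic facts}

A \emph{set of reals} is an infinite space $X$ which embeds in the real line. Members
of a \emph{cover} of $X$ are required to be proper subsets of $X$. A cover $\cU$ is:
\begin{enumerate}
\item \emph{Large} if every point lies in infinitely many of its members;
\item An \emph{$\omega$-cover} if every finite subset of $X$ lies in one of its members;
\item A \emph{$\tau$-cover} if it is large and the sets $\{U\in\cU : x\in U\}$, $x\in X$,
are pairwise comparable under $\as$ (inclusion modulo a finite set); and
\item A \emph{$\gamma$-cover} if it is infinite and every point is omitted by only
finitely many of its members.
\end{enumerate}
The collections of open covers of these kinds are $\Lambda\supseteq\Omega\supseteq
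\Tau\supseteq\Gamma$. We write $\BL,\BO,\BT,\BG$ for countable Borel covers, and
$\CL,\CO,\CT,\CG$ for clopen covers. In the clopen case $X$ is taken to be
zero-dimensional.

The property $\binom{\fU}{\fV}$ says that each cover in $\fU$ has a subcover in $\fV$.
The next two properties are due to Scheepers \cite{coc1}.
\begin{description}
\item[$\Split(\fU,\fV)$] Each cover in $\fU$ has two disjoint subcovers in $\fV$.
\item[$\sone(\fU,\fV)$] Given $\cU_n\in\fU$, $n\in\N$, one can pick $U_n\in\cU_n$ with
$\{U_n : n\in\N\}\in\fV$.
\end{description}

Our subject is the main theorem of Tsaban's paper \cite{split}, the classification of
the sixteen splitting properties. We state it with an explicit hypothesis for its
negative part. The hypothesis, whose notation is recalled below, holds in the Cohen
model \cite{Blass}.

\begin{figure}[ht]
$$\xymatrix@R=14pt{
\Split(\Lambda,\Lambda)\ar[r] & \Split(\Omega,\Lambda)\ar[r] & \Split(\Tau,\Tau)\\
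& \Split(\Omega,\Omega)\ar[u]\\
& \Split(\Omega,\Tau)\ar[u]\\
\Split(\Omega,\Gamma)\ar[uuu]\ar[ur]\ar[rr] & & \Split(\Tau,\Gamma)\ar[uuu]
}$$
\caption{The seven properties.}\label{fig}
\end{figure}

\begin{thm}\label{main}
Assertions (1) and (2) hold for open, Borel, and clopen covers.
\begin{enumerate}
\item Let $\fV\in\{\Lambda,\Omega,\Tau,\Gamma\}$. Then $\Split(\Gamma,\fV)$ always holds,
$\Split(\Lambda,\fV)$ never holds if $\fV\neq\Lambda$, and
$\Split(\Tau,\fV)=\Split(\Tau,\Tau)$ if $\fV\neq\Gamma$. Moreover,
$\Split(\Omega,\Gamma)=\binom{\Omega}{\Gamma}$,
$\Split(\Tau,\Gamma)=\binom{\Tau}{\Gamma}$, and
$\Split(\Omega,\Tau)=\binom{\Omega}{\Tau}\cap\Split(\Tau,\Tau)$.
\item Every arrow in Figure \ref{fig} is an implication.
\item Assume that $\ft<\covM=\fc$. Let $\mathbf P\neq\Split(\Omega,\Tau)$ and $\mathbf Q$
be properties in Figure \ref{fig} with no directed path from $\mathbf P$ to $\mathbf Q$.
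Then some subset of the Cantor space satisfies the Borel version of $\mathbf P$ and
fails the clopen version of $\mathbf Q$.
\end{enumerate}
\end{thm}

The proof in \cite{split} draws on several substantial results. It uses Shelah's model
without $P$-points and Dordal's model without long towers \cite{dordal}, and it quotes
the critical cardinality of $\binom{\Omega}{\Tau}$. It also needs the theorems that the
Hurewicz and Rothberger properties imply $\Split(\Lambda,\Lambda)$ (\cite{coc1}; see
also \cite{SFT}), and that Borel images of Luzin sets have Rothberger's property
\cite{CBC}. Its Luzin sets are built from $\addM=\fc$, by means of the interval
description of meager sets and, for the result on unions, the $\omega$-fat covers of
\cite{BST}. The later account in \cite{AddQuad} keeps this construction.

None of these is used here. Three changes account for this.
\begin{itemize}
\item The models of Shelah and Dordal serve to exclude simple $P$-points altogether.
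We construct instead one suitable ultrafilter, in a few lines (Theorem \ref{ultra}).
It also shows that $\Split(\Tau,\Gamma)$ implies neither $\Split(\Omega,\Lambda)$ nor
$\Split(\Omega,\Omega)$, two cases which we did not find treated explicitly in
\cite{split}.
\item A translation replaces the interval description of meager sets (Lemma \ref{pair}).
\item A single requirement, that meager sections stay meager, yields all covering
properties of the Luzin sets at once (Theorem \ref{luzin}).
\end{itemize}
The elementary reductions in Sections 1--3 are known \cite{coc2,tau,split}. They are
proved here to keep the paper self-contained.

\subsection*{Countable subcovers}
Let $\cU$ be an open cover of $X$, and fix a countable base closed under finite unions.
For each basic set keep $\aleph_0$ members of $\cU$ containing it, or all such members if
there are fewer. A finite set lying in $k$ members of $\cU$ still lies in $k$ of the
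members kept. Hence a cover of any of the four kinds has a countable subcover of the same
kind, and only countable covers need to be considered. In particular, the Borel version
of a splitting property implies the open version, which implies the clopen one.

\subsection*{Category}
We view $\PN$ as the Cantor space, and write $\roth$ for its subspace of infinite sets.
A \emph{chain} is a subset of $\roth$ whose members are pairwise $\as$-comparable.
A family is \emph{centered} if its finite intersections are infinite. A
\emph{pseudo-intersection} of a family is an infinite $\as$-lower bound for it. Countable
chains have pseudo-intersections, and $\ft$ is the least size of a chain which has none.
The least number of meager sets covering the real line is $\covM$, and
$\fc=2^{\aleph_0}$. We use the following textbook facts \cite{Blass,Kechris}.
\begin{enumerate}
\item[(F1)] No nonempty Polish space is a union of fewer than $\covM$ meager sets.
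\item[(F2)] (Kuratowski--Ulam) A Borel subset of a product of two Polish spaces is meager
if, and only if, comeager many of its vertical (equivalently, horizontal) sections are
meager.
\item[(F3)] A Borel map from a subset of $\PN$ to $\PN$ extends to a Borel map on $\PN$,
and the latter is continuous for some finer Polish topology on its domain.
\item[(F4)] Analytic sets have the Baire property, and nonprincipal ultrafilters on $\N$
do not.
\end{enumerate}

\part{Classification}

\section{Equivalences and implications}\label{positive}

Fix disjoint nonempty sets $D_k\sbst X$, $k\in\N$. We take singletons in the open and
Borel cases, and clopen sets in the clopen case.

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Any two disjoint infinite parts of a $\gamma$-cover are $\gamma$-covers. The sets
$X\sm(D_i\cup D_n)$, $i<2\le n$, form a large cover with no member meeting both $D_0$ and
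$D_1$, so this cover contains no $\omega$-cover. A large subcover of a $\tau$-cover is a
$\tau$-cover by definition. This gives the first sentence of (1). For the three
equalities, pass to a subcover and then split it.

The property $\Split(\fU,\fV)$ weakens when $\fU$ shrinks or $\fV$ grows. Together with
(1), this accounts for all arrows except the one from $\Split(\Omega,\Gamma)$ to
$\Split(\Lambda,\Lambda)$. For that one we borrow a device from \cite{GN}. Given a large
cover $\{U_n\}_{n\in\N}$, enumerated without repetitions, the sets
\begin{equation}\label{W}
W_{k,l}=\Bigl(\bigcup_{k\le n<l}U_n\Bigr)\sm D_k\qquad(k<l)
\end{equation}
form an $\omega$-cover. Let $\{W_{k_j,l_j}\}_{j\in\N}$ be a $\gamma$-subcover. A point of
$D_k$ lies in almost all of its members, so $k_j\to\infty$. After thinning out, the
intervals $[k_j,l_j)$ are disjoint. The sets $U_n$ with $n\in\bigcup_j[k_{2j},l_{2j})$
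then form a large cover, and so do the other sets $U_n$.
\end{proof}

\section{Combinatorial characterizations}

A set $a$ \emph{splits} $b$ if $b\cap a$ and $b\sm a$ are infinite. Each $b\in\roth$ is
split by comeager many $a\in\PN$. For a cover $\cU=\{U_n\}_n$ enumerated without
repetitions, put $h(x)=\{n : x\in U_n\}$. If the cover is Borel, then so is $h$.

\begin{lem}\label{dict}
The cover $\cU$:
\begin{enumerate}
\item Is large, an $\omega$-cover, or a $\tau$-cover exactly when $h[X]$ is contained in
$\roth$, is centered, or is a chain, respectively;
\item Contains a $\gamma$-cover exactly when $h[X]$ has a pseudo-intersection;
\item Splits into two large covers (respectively, $\omega$-covers) exactly when one set
splits all members (respectively, all finite intersections of members) of $h[X]$.
\end{enumerate}
Every somewhere dense $X\sbst\roth$ has a clopen cover for which these conditions on
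$h[X]$ are equivalent to the same conditions on $X$.
\end{lem}
\begin{proof}
Since $X\notin\cU$, an $\omega$-cover covers each finite set infinitely often. With this
noted, (1)--(3) restate the definitions. If $X$ is dense in a cylinder of length $N$,
then the sets $\{x\in X : n\in x\}$, $n\ge N$, are distinct proper subsets of $X$, and
for them $h(x)=x\sm[0,N)$.
\end{proof}

For a continuous map $f$ into $\PN$, the sets
$$K_n(f)=\{(x,y) : f(x)\sm[0,n)\sbst f(y)\}\qquad(n\in\N)$$
are closed. These sets and their reflections in the diagonal cover all pairs $(x,y)$ for
which $f(x)$ and $f(y)$ are comparable.

The next lemma extends Shelah's theorem that the Cantor space satisfies
$\binom{\CT}{\CG}$. Its first step is taken from the proof of that theorem in \cite{tau}.
The set $R$ is what allows us to apply it to an ultrafilter.

\begin{lem}\label{chain}
Let $f:\PN\to\PN$ be Borel, $X\sbst\PN$, and $f[X]\sbst\roth$. Assume that $X^2\sbst R$,
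where $R$ is an intersection of fewer than $\covM$ open subsets of $\PN^2$, and that
$f(x)$ and $f(y)$ are comparable for all $(x,y)\in R$. Then $f[X]$ has a
pseudo-intersection.
\end{lem}
\begin{proof}
Call $A\sbst X$ \emph{small} if $f[A]$ has a pseudo-intersection. A countable union of
small sets $A_n$ is small. Indeed, if every $f[A_n]$ has a lower bound in the chain
$f[X]$, take a pseudo-intersection of these bounds. If some $f[A_n]$ has none, then it is
coinitial in $f[X]$, and $X$ itself is small.

Refine the topology by (F3) so that $f$ is continuous. Let $G$ be the union of all open
sets whose intersection with $X$ is small. Countably many of them suffice, so $X\cap G$
is small. It remains to show that $Y=X\sm G$ is empty.

Suppose not, and let $Z$ be the closure of $Y$. An open set containing $R$ contains
$Y^2$, so its complement in $Z^2$ is nowhere dense in $Z^2$. Thus $R\cap Z^2$ is
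nonmeager in $Z^2$, by (F1). By symmetry, some $K_n(f)$ contains $(V\cap Z)\x(W\cap Z)$,
where $V$ and $W$ are open sets meeting $Y$. For $x\in V\cap Y$, the set $f(x)$ witnesses
that $W\cap Y$ is small. Then $W\cap X\sbst(W\cap Y)\cup(X\cap G)$ is small, so
$W\sbst G$. But $W$ meets $Y$.
\end{proof}

\section{Special elements}

This section needs no additional hypotheses. The first assertion below is due to Just and
Tanner \cite{JT} in the open case, and the second comes from \cite{tau,tautau}.

\begin{prop}\label{analytic}
Analytic sets of reals satisfy $\Split(\BO,\BO)$ and $\Split(\BT,\BG)$.
\end{prop}
\begin{proof}
For a Borel cover of an analytic set $X$ we have $h[X]=f[\PN]$ for some Borel $f$. If
$h[X]$ is centered, then it generates, with the cofinite sets, an analytic filter. By
(F4), there is $a$ such that neither $a$ nor $\N\sm a$ is in the filter, and this $a$
splits all its members. If $h[X]$ is a chain, apply Lemma \ref{chain} to $\PN$ with
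$R=\PN^2$.
\end{proof}

\begin{prop}\label{nonmeager}
No nonmeager $X\sbst\PN$ satisfies $\binom{\CO}{\CT}$.
\end{prop}
\begin{proof}
Let $\cC$ consist of all unions of at most $n$ cylinders of length $n$, for $n\ge1$. As
their measures tend to $0$, a nonempty open set lies in only finitely many members of
$\cC$. The same is then true of $X$, whose closure has nonempty interior. The traces on
$X$ of the other members form an $\omega$-cover.

Suppose that $\{C_m\cap X\}_{m\in\N}$ is a $\tau$-subcover, enumerated without
repetitions, and put $f(x)=\{m : x\in C_m\}$ for $x\in\PN$. By (F2), $X^2$ is nonmeager,
so it meets the interior of some $K_n(f)$. Take $x\in X$ and a nonempty open $W$ with
$\{x\}\x W\sbst K_n(f)$. Then $W\sbst C_m$ for almost all $m$ in the infinite set $f(x)$,
which is impossible.
\end{proof}

\begin{cor}\label{baire}
The space $\roth$ satisfies $\Split(\BO,\BO)$ and $\Split(\BT,\BG)$, and fails
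$\binom{\CO}{\CT}$ and $\Split(\CL,\CL)$.
\end{cor}
\begin{proof}
Only the last assertion remains. It follows from Lemma \ref{dict}, as no set splits all
members of $\roth$.
\end{proof}

The two propositions apply to $\PN$ as well. That space satisfies
$\Split(\Lambda,\Lambda)$, since by compactness a large open cover of it has infinitely
many disjoint finite subcovers.

\section{Consistency results}

\begin{prop}\label{tower}
If $\ft<\covM$, then some $Y\sbst\roth$ satisfies $\Split(\BL,\BL)$ and
$\Split(\BO,\BO)$, and fails $\Split(\CT,\CG)$.
\end{prop}
\begin{proof}
Take a chain of size $\ft$ with no pseudo-intersection, and make it dense by closing it
under finite modifications. By (F1), any $\ft$ infinite sets are split by a single set.
Apply Lemma \ref{dict}.
\end{proof}

\begin{thm}\label{ultra}
If $\covM=\fc$, then some nonprincipal ultrafilter $U$ satisfies $\Split(\BT,\BG)$ and
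fails $\Split(\CO,\CL)$.
\end{thm}
\begin{proof}
List the Borel maps from $\PN$ to itself as $f_\alpha$, $\alpha<\fc$. At step $\alpha$,
let $A_\alpha$ be the centered family consisting of the cofinite sets and the sets
$x_\beta,y_\beta$ chosen at the steps $\beta<\alpha$. Put
$$R_\alpha=\{(x,y) : A_\alpha\cup\{x,y\}\text{ is centered}\}.$$
Choose $(x_\alpha,y_\alpha)\in R_\alpha$, with $f_\alpha(x_\alpha)$ and
$f_\alpha(y_\alpha)$ incomparable if possible. Let $U$ be an ultrafilter containing all
the families $A_\alpha$.

Assume that $f_\alpha[U]$ is a chain. Then $R_\alpha$ had no pair with incomparable
images. Also, $U^2\sbst R_\alpha$, and $R_\alpha$ is the intersection of the open sets
$\{(x,y) : x\cap y\cap a\neq\emptyset\}$, where $a$ ranges over the fewer than $\fc$
finite intersections from $A_\alpha$. By Lemma \ref{chain}, $f_\alpha[U]$ has a
pseudo-intersection. Thus $U$ satisfies $\Split(\BT,\BG)$, by (F3) and Lemma \ref{dict}.
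It fails $\Split(\CO,\CL)$ because it is dense and centered, and no set splits all its
members.
\end{proof}

We turn to the last example. For one meager set, the following lemma is Shelah's
\cite[Section 5]{split}. Our proof adapts the folklore way of writing a real as a sum of
two generic reals (see \cite[Section 3]{AddQuad}).

\begin{lem}\label{pair}
Let $U$ be an ultrafilter, $a\in U$, and $M\sbst\PN$ a union of fewer than $\covM$ meager
sets. There are $x,y\in U\sm M$ with $x\cap y\sbst a$.
\end{lem}
\begin{proof}
Symmetric difference with a fixed set is a homeomorphism of $\PN$. By (F1), there is $x$
such that $x$, $x\triangle a$, and their complements are outside $M$. The complement of
$x$ has the same property, so we may take $x\in U$. Let $y=\N\sm(x\triangle a)$. Then
$x\cap y=x\cap a\in U$.
\end{proof}

A set of size $\fc$ is \emph{$\fc$-Luzin} if it meets each meager set in fewer than $\fc$
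points. Sets as in the next theorem are obtained in \cite[Sections 5 and 6]{split} from
the stronger hypothesis $\addM=\fc$.

\begin{thm}\label{luzin}
If $\covM=\fc$, then there are $\fc$-Luzin sets $L_0,L_1\sbst\roth$ such that:
\begin{enumerate}
\item $L_0$ and $L_1$ satisfy $\Split(\BO,\BO)$ and $\sone(\BO,\BO)$;
\item $L_0$, $L_1$, and $L=L_0\cup L_1$ satisfy $\Split(\BL,\BL)$; and
\item $L$ fails $\Split(\CO,\CO)$.
\end{enumerate}
\end{thm}

The construction is a forcing-free form of the familiar fact that successive Cohen reals
are mutually generic. For the use of Borel sets with meager sections to express covering
properties, see \cite{PR}.

\begin{proof}
Let $S$ be the topological sum of the spaces $\PN^k$, $k\ge0$. Call $s\in S$ \emph{safe}
for a Borel set $B\sbst S$ if $\{t\in S : s\cat t\in B\}$ is meager. The empty sequence
is isolated in $S$, so in this case $s\notin B$. Call a Borel set $E\sbst\NN\x S$
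\emph{thin} if $\{g : (g,s)\in E\}$ is meager for each $s$, and write
$E_g=\{s : (g,s)\in E\}$. We have:
\begin{enumerate}
\item[(a)] If $E$ is thin and $s\in S$, then $s$ is safe for $E_g$ for comeager many $g$.
\item[(b)] If $s$ is safe for $B$, then $s\cat x$ is safe for $B$ for comeager many
$x\in\PN$.
\end{enumerate}
These are (F2), applied to $\{(g,t) : (g,s\cat t)\in E\}$ and to
$\{(x,t) : s\cat x\cat t\in B\}$.

Fix any nonprincipal ultrafilter $U=\{a_\alpha : \alpha<\fc\}$. List the meager
$F_\sigma$ subsets of $\PN$ as $M_\alpha$, and the thin sets as $E^\alpha$, for
$\alpha<\fc$. At step $\alpha$, let $X_\alpha=\{x^0_\beta,x^1_\beta : \beta<\alpha\}$. By
(a) and (F1), choose $g_\alpha$ such that all finite sequences from $X_\alpha$ are safe
for $B_\alpha=E^\alpha_{g_\alpha}$. By (b) and Lemma \ref{pair}, choose
$$x^0_\alpha,x^1_\alpha\in U\sm\Bigl(X_\alpha\cup\bigcup_{\beta\le\alpha}M_\beta\Bigr)
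\quad\text{with}\quad x^0_\alpha\cap x^1_\alpha\sbst a_\alpha,$$
such that whenever $\beta\le\alpha$ and a sequence $s$ from $X_\alpha$ is safe for
$B_\beta$, so are $s\cat x^0_\alpha$ and $s\cat x^1_\alpha$. Each choice avoids at most
$|\alpha|+\aleph_0$ meager sets.

The sets $L_i=\{x^i_\alpha : \alpha<\fc\}$ are $\fc$-Luzin, so $L$ is somewhere dense.
It is centered, and every set or its complement contains some
$x^0_\alpha\cap x^1_\alpha$. Lemma \ref{dict} gives (3).

Let $s=(x^i_{\alpha_1},\dots,x^i_{\alpha_k})$ with $\alpha_1<\dots<\alpha_k$, and let
$\beta<\fc$. The part of $s$ with indices below $\beta$ is safe for $B_\beta$, and each
further term preserves this. Hence $s\notin B_\beta$. Identifying finite subsets of $L_i$
with such sequences, we obtain:
\begin{enumerate}
\item[$(*)$] For each thin $E$ there is $g$ such that $(g,s)\notin E$ for all finite
subsets $s$ of $L_0$ or of $L_1$.
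\end{enumerate}

Given a Borel $f:\PN\to\PN$, apply $(*)$ to the thin set
$$\Bigl\{(g,s) : \bigcap_{x\in s}f(x)\text{ is infinite and is not split by }
g^{-1}(0)\Bigr\}.$$
By (F3) and Lemma \ref{dict}, each $L_i$ satisfies $\Split(\BO,\BO)$, and the case of
singletons $s$ gives (2). Finally, let $U^n_m\sbst\PN$ be Borel sets such that, for each
$n$, the traces of the sets $U^n_m$, $m\in\N$, form an $\omega$-cover of $L_i$. Apply
$(*)$ to the thin set
$$\bigl\{(g,s) : (\forall n)(\exists m)\ s\sbst U^n_m,\text{ and }
(\forall n)\ s\not\sbst U^n_{g(n)}\bigr\}.$$
For the resulting $g$, the traces of the sets $U^n_{g(n)}$ form an $\omega$-cover of
$L_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We use the implications of Figure \ref{fig}. If $\mathbf Q=\Split(\Tau,\Gamma)$, take the
set $Y$ of Proposition \ref{tower}. Otherwise, the first argument of $\mathbf Q$ is
$\Lambda$ or $\Omega$, since every property leads to $\Split(\Tau,\Tau)$. There are three
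cases.
\begin{itemize}
\item If $\mathbf P$ is $\Split(\Tau,\Gamma)$ or $\Split(\Tau,\Tau)$, take the
ultrafilter of Theorem \ref{ultra}.
\item If $\mathbf P$ is $\Split(\Lambda,\Lambda)$ or $\Split(\Omega,\Lambda)$, and
$\mathbf Q$ is $\Split(\Omega,\Omega)$, $\Split(\Omega,\Tau)$, or
$\Split(\Omega,\Gamma)$, take the set $L$ of Theorem \ref{luzin}.
\item In the remaining cases $\mathbf P$ is $\Split(\Omega,\Omega)$ or
$\Split(\Omega,\Lambda)$, and $\mathbf Q$ is $\Split(\Lambda,\Lambda)$,
$\Split(\Omega,\Tau)$, or $\Split(\Omega,\Gamma)$. Take $\roth$, by Corollary
\ref{baire}.\qedhere
\end{itemize}
\end{proof}

Two further consistency statements accompany the classification in \cite{split}, and
both are now immediate. First, $\Split(\BL,\BL)\cap\Split(\BO,\BO)$ implies neither
$\binom{\CT}{\CG}$ nor $\binom{\CO}{\CT}$. The witnesses are $Y$ and, by Proposition
\ref{nonmeager}, $L_0$. The second is the following.

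\begin{prop}
Consistently, $\ft<\covM=\fc$ and every set of reals satisfies $\Split(\BT,\BT)$.
\end{prop}
\begin{proof}
Adding $\aleph_{\omega_1}$ Cohen reals to a model of GCH makes $\covM=\fc$ singular. Each
nonempty chain has a coinitial subfamily whose size is $1$ or regular, hence less than
$\covM$. Thus $\ft<\covM$. By (F1) one set splits all members of that subfamily, and
therefore all members of the chain.
\end{proof}

\part{The remaining implications}

\section{One more arrow}

Theorem \ref{main} does not say whether $\Split(\Omega,\Tau)$ implies
$\Split(\Tau,\Gamma)$, $\Split(\Omega,\Gamma)$, or $\Split(\Lambda,\Lambda)$. These
questions are posed in \cite[Section 5]{split} and repeated in \cite{OPIT}. The covers
\eqref{W} also answer the third. The first half of the argument is related to the
implication from $\binom{\Omega}{\Tau}$ to $\mathsf{S}_{\mathrm{fin}}(\Gamma,\Tau)$ in
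\cite{tautau}, and to the weakly groupable covers of \cite{coc8}.

\begin{thm}
$\Split(\Omega,\Tau)$ implies $\Split(\Lambda,\Lambda)$. The same holds in the Borel and
clopen cases.
\end{thm}
\begin{proof}
Let $\{U_n\}_{n\in\N}$ be a large cover, with associated map $h$. The $\omega$-cover
\eqref{W} has a $\tau$-subcover $\{W_{k_j,l_j}\}_{j\in\N}$, with associated map $w$. Pick
$p_k\in D_k$. If $\{w(p_k) : k\in\N\}$ has a lower bound in $w[X]$, let $b$ be one.
Otherwise this countable family is coinitial in $w[X]$, and we let $b$ be a
pseudo-intersection of it. In both cases $w[X]\cup\{b\}$ is a chain.

Since $b\as w(p_k)$, only finitely many $j\in b$ have $k_j=k$. We can therefore choose
$0=n_0<n_1<\cdots$ such that $l_j\le n_{i+2}$ whenever $j\in b$ and $k_j<n_{i+1}$. Put
$V_i=W_{n_i,n_{i+2}}$.

A finite $F\sbst X$ lies in $W_{k_j,l_j}$ for infinitely many $j\in b$, and meets only
finitely many sets $D_k$. For a large enough such $j$, and the $i$ with
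$n_i\le k_j<n_{i+1}$, we get $F\sbst V_i$. It follows that $\{V_{2i}\}_i$ or
$\{V_{2i+1}\}_i$ is an $\omega$-cover, for otherwise the union of two finite witnesses
would lie in no $V_i$.

Split this $\omega$-cover into two large covers, and let $A$ and $A'$ be their sets of
indices of the relevant parity. The intervals $[n_i,n_{i+2})$, $i\in A\cup A'$, are
disjoint. Each $h(x)$ meets infinitely many of them with $i\in A$, and infinitely many
with $i\in A'$. Hence $\bigcup_{i\in A}[n_i,n_{i+2})$ splits every $h(x)$.
\end{proof}

\section{Summary of open problems}

As $\binom{\Omega}{\Tau}\cap\binom{\Tau}{\Gamma}=\binom{\Omega}{\Gamma}$, the other two
implications are equivalent to each other. We do not settle them.

\begin{prob}[Tsaban \cite{split}]
Are $\Split(\Omega,\Tau)$ and $\Split(\Omega,\Gamma)$ the same property?
\end{prob}

\end{document}
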